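\documentclass{article}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\newtheorem{claim}{\sc Claim}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}
\newenvironment{proof}{\par\noindent{\sc Proof.}\ \rm}%
{\hspace*{\fill}\rule{1ex}{1ex}\par\vspace{1ex}}

\title{The Kolmogorov Complexity Characterization\\
of Regular Languages by a Single Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Vit\'anyi characterized the regular languages by the Kolmogorov
complexity of the characteristic sequences of their residuals. We give a
self-contained proof of the full theorem in which the difficult implication
is one application of the pigeonhole principle. The count is related to one
used by Lutz, but we apply it directly to the residuals, and the two
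intermediate theorems of the earlier proofs are no longer needed. The same
count, combined with a classical observation of Moore, gives the exact extent
to which the hypothesis can be relaxed. Over two or more letters, a language
is regular as soon as the complexities stay below $\log n+\log\log n$ by a
margin that tends to infinity, and a constant margin of the opposite sign
admits nonregular languages.
\end{abstract}

\section{Introduction}

A finite automaton retains only a bounded amount of information about the
input it has read. The Regular KC-Characterization Theorem of Li and
Vit\'anyi \cite{LV95} turns this into a criterion. For a word $x$, record
which of the first $n$ words complete $x$ to a member of $L$. Then $L$ is
regular exactly when every such record can be described in $\log n+c$ bits,
with $c$ independent of $x$ and $n$. That regular languages have this
property is routine. The work lies in the converse, and our purpose is to
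reduce that work to a few lines.

\subsection{Prelude}

Fix $c$, and call a binary string of length $n$ {\em trivial} if its
Kolmogorov complexity is at most $\log n+c$. The proof of the converse in
\cite{LV95} passes through two statements.

\begin{itemize}
\item[(A)] There is a constant $d$ such that, for infinitely many $n$, at
most $d$ strings of length $n$ are trivial.
\item[(B)] Only finitely many infinite sequences have all their prefixes
trivial.
\end{itemize}
Statement (B) is deduced from (A), and regularity from (B) and the
Myhill--Nerode Theorem. In (A) one cannot replace `infinitely many' by
`all': for large $t$, any $\lfloor t/2\rfloor$ bits padded with zeros to
length $2^t$ form a trivial string. So a proof of (A) has to find suitable
lengths.

Both statements go back to Chaitin \cite{Ch76}, who strengthened a result of
Meyer reported in \cite{Lo69} and also showed that the sequences in (B) are
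recursive. Li and Vit\'anyi, with an improvement they credit to Tromp, find
suitable lengths by cutting an incompressible string into a length and an
index into an enumeration of the trivial strings of that length. The simplest
earlier proof known to us is that of Lutz \cite{Lu14}. He obtains a
strengthening of (A) by the probabilistic method, from a bound on the
expected number of trivial strings of a random length. Chaitin's
recursiveness theorem also appears in \cite[Problems 48 and 49]{SUV17}; we
recall from the hints there the idea of comparing lengths $n$ and $2n$.

Our proof uses neither (A) nor (B). Sequences that differ within their first
$N$ bits have different prefixes at {\em every} later length. For the
residuals of a language there are therefore no suitable lengths to find, and
it is enough to compare the number of their prefixes with the number of short
programs. No incompressible string, enumeration, or probabilistic estimate
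enters, and no exceptional lengths have to be discarded.

The idea of counting over a whole range of lengths is not ours; it is the
basis of Lutz's argument. What we contribute is the removal of the steps
between that count and the theorem. This shortens an already short proof,
and is not a new principle. It also leads to a sharp strengthening of the
theorem, at a level of complexity where (A) and (B) are false. We have not
seen this strengthening stated elsewhere.

\subsection{Outline of the Paper}

Section~\ref{sec.kc} collects three elementary facts about complexity.
Section~\ref{sec.reg} proves the characterization, with all four of its
equivalent conditions. Section~\ref{sec.gap} and the Appendix contain the
strengthening, and are not needed for the main proof. We do not treat the
criterion for deterministic context-free languages in \cite{LV95}, for which
see also the correction in \cite{Gl03}.

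\section{Kolmogorov Complexity}\label{sec.kc}

We write $l(z)$ for the length of a string $z$, and $\epsilon$ for the empty
string. Logarithms are real-valued and to base 2. Natural numbers are
identified with binary strings in order of length, so that $l(n)$ and
$\log n$ differ by at most 1 for $n\geq 1$. Hence it does not matter for the
characterization which of the two is meant by `$\log n$'.

For a partial recursive function $\phi$, let $C_\phi(z|y)$ be the least
length of a binary string $p$ with $\phi(p,y)=z$, or $\infty$ if there is
none. As usual \cite{SUV17}, we fix an optimal $\phi_0$: for each $\phi$
there is a constant $c_\phi$ such that
$C_{\phi_0}(z|y)\leq C_\phi(z|y)+c_\phi$ for all $z,y$. Put
$C(z|y)=C_{\phi_0}(z|y)$ and $C(z)=C(z|\epsilon)$.

Every number describes itself, so
\begin{equation}\label{eq.self}
C(n)\leq \log n+O(1).
\end{equation}
If $\phi_0(p,y)=z$ and $\phi_0(q,\epsilon)=y$, then from the string
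$1^{l(p)}0pq$ we can recover $p$ and $q$, then $y$, and then $z$. Thus
\begin{equation}\label{eq.pair}
C(z)\leq C(y)+2C(z|y)+O(1).
\end{equation}
Finally, a program describes at most one string, and there are $2^{j+1}-1$
programs of length at most $j$. So for every real $b$,
\begin{equation}\label{eq.count}
\mbox{fewer than $2^{b+1}$ strings $z$ satisfy $C(z)\leq b$.}
\end{equation}

\section{Regular Sets and Finite Automata}\label{sec.reg}

Throughout, $\Sigma$ is a finite nonempty alphabet and
$L\subseteq\Sigma^*$. A finite automaton (fa) is deterministic, has a total
transition function, and may have any set of accepting states. The
{\em regular} languages are those accepted by an fa.

\begin{definition}\rm
The {\em residual} of $L$ by a word $x$ is $L_x=\{y:xy\in L\}$. List
$\Sigma^*$ as $y_1,y_2,\ldots$, by length and alphabetically within each
length. The {\em characteristic sequence} $\chi^x$ of $L_x$ has $i$th bit 1
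if $xy_i\in L$, and 0 otherwise. Its prefix of length $n\geq 1$ is written
$\chi^x_{1:n}$.
\end{definition}

Different residuals have different characteristic sequences. We need one
classical fact about them \cite{Ne58}.

\begin{theorem}[Myhill, Nerode]\label{th.mn}
$L$ is regular iff it has finitely many residuals. If it has $k$ residuals,
then an fa with $k$ states accepts it.
\end{theorem}

\begin{proof}
If an fa accepts $L$, then $L_x$ is determined by the state reached on $x$.
Conversely, take the residuals as states. Start in $L_\epsilon$, let the
letter $a$ lead from $L_x$ to $L_{xa}=\{y:ay\in L_x\}$, and accept in the
residuals that contain $\epsilon$.
\end{proof}

\subsection{Kolmogorov Complexity Characterization of Regular Languages}

\begin{theorem}[Regular KC-Characterization, \cite{LV95}]\label{th.main}
For $L\subseteq\Sigma^*$ the four conditions below are equivalent. In each
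of the last three, $c$ may depend on $L$ but not on $x$ or $n$.

{\rm (i)} $L$ is regular.

{\rm (ii)} For some $c$, we have $C(\chi^x_{1:n}|n)\leq c$ for all $x$ and
$n$.

{\rm (iii)} For some $c$, we have $C(\chi^x_{1:n})\leq C(n)+c$ for all $x$
and $n$.

{\rm (iv)} For some $c$, we have $C(\chi^x_{1:n})\leq\log n+c$ for all $x$
and $n$.
\end{theorem}

\begin{proof}
(i) $\rightarrow$ (ii): Fix an fa for $L$. Let $\phi(q,n)$ be the $n$-bit
string recording which of $y_1,\ldots,y_n$ the fa accepts when started in
state $q$. Then $\chi^x_{1:n}=\phi(q,n)$, where $q$ is the state reached on
$x$. Take $c=\max_q l(q)+c_\phi$.

(ii) $\rightarrow$ (iii): Apply (\ref{eq.pair}) with $y=n$.

(iii) $\rightarrow$ (iv): Apply (\ref{eq.self}).

(iv) $\rightarrow$ (i): Take any $k$ different residuals, and choose $N$ such
that their characteristic sequences differ pairwise within the first $N$
bits. The prefixes of these sequences of lengths $N,N+1,\ldots,2N-1$ are $kN$
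different strings, each of complexity at most $\log (2N)+c$. By
(\ref{eq.count}),
\[ kN<2^{c+2}N . \]
So $L$ has fewer than $2^{c+2}$ residuals, and is regular by
Theorem~\ref{th.mn}.
\end{proof}

\begin{remark}\rm
The number $N$ is chosen after the $k$ residuals. It therefore suffices that
the inequality in (iv) hold for each $x$ from some $n$ onward, where the
starting point may depend on $x$.
\end{remark}

\begin{remark}\rm
If (iv) holds with an integer $c\geq 0$, then $2^c$ states suffice for $L$.
To see this, use all lengths $n$ with $N\leq n<2^t$. We get $k(2^t-N)$
different strings of complexity less than $t+c$, and hence at most $t+c-1$.
So $k(2^t-N)<2^{t+c}$, and letting $t\rightarrow\infty$ gives $k\leq 2^c$.
The count uses nothing about the sequences except that they are different,
so it also yields (B), with the bound $2^c$.
\end{remark}

\begin{example}\rm
The constant must be independent of $x$. If $L$ is any recursive language,
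then $\chi^x_{1:n}$ can be computed from $x$ and $n$. For each fixed $x$ we
thus have $C(\chi^x_{1:n})\leq\log n+O(1)$, whether or not $L$ is regular.
\end{example}

\section{Nonregular Languages: Beyond the Logarithm}\label{sec.gap}

In the proof above, $k$ was fixed before $N$. For a nonregular language we
can let $k$ grow with $N$, and the same count then gives a lower bound that
cannot be improved by more than a constant.

For $n\geq 2$, let $h(n)=l(y_n)\geq 1$. Over a single letter, $h(n)=n-1$.
Over two or more letters, $h(n)\leq\log n$ and
$\log h(n)=\log\log n+O(1)$. In both cases
\begin{equation}\label{eq.h}
h(n)\leq 2h(N) \quad\mbox{for } 2\leq N\leq n<2N .
\end{equation}
For one letter this is immediate. For more letters, allowing words one letter
longer at least doubles their number, so $h(n)\leq h(N)+1$.

\begin{theorem}[KC-Gap]\label{th.gap}
{\rm (i)} If $L$ is not regular, then for infinitely many $n$ there is an $x$
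with
\[ C(\chi^x_{1:n})>\log n+\log h(n)-3 . \]

{\rm (ii)} Over every $\Sigma$ there are a nonregular $L$ and a constant $c$
such that, for all $x$ and all $n\geq 2$,
\[ C(\chi^x_{1:n})\leq\log n+\log h(n)+c . \]
\end{theorem}

\begin{proof}
(i) We use the following form of an observation of Moore \cite{Mo56}. It is
proved in the Appendix.

\begin{claim}\label{cl.moore}\rm
If $L$ is not regular and $N\geq 2$, then $\chi^x_{1:N}$ takes at least
$h(N)$ values as $x$ ranges over $\Sigma^*$.
\end{claim}

Given $N\geq 2$, choose $h(N)$ sequences $\chi^x$ that differ pairwise within
the first $N$ bits. Their prefixes of lengths $N,\ldots,2N-1$ are $Nh(N)$
different strings. By (\ref{eq.count}), one of these has complexity greater
than $\log N+\log h(N)-1$. If $n$ is its length, then $n<2N$ and
(\ref{eq.h}) give the stated inequality. Since $n\geq N$ and $N$ is
arbitrary, infinitely many $n$ occur.

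(ii) Let $L$ consist of the words whose length is a power of 2. If
$l(x)=2^t+1$, then the shortest words in $L_x$ have length $2^t-1$. So $L$
has infinitely many residuals and is not regular.

Fix $x$ and $n\geq 2$, and write $h=h(n)$. The string $\chi^x_{1:n}$ can be
computed from $n$ and the set
\[ W=\{j:\ 0\leq j\leq h,\ \ l(x)+j \mbox{ is a power of } 2\}. \]
If $l(x)\leq h$, then $W$ is specified by $l(x)$, which gives $h+1$ cases. If
$l(x)>h$, then $l(x)+h<2l(x)$, so $W$ has at most one element, which gives
$h+2$ further cases. Numbering the cases in this order, we obtain a recursive
function $\psi$ such that each $\chi^x_{1:n}$ equals $\psi(n,r)$ for some $r$
with $1\leq r\leq 2h(n)+3$.

List all such pairs $(n,r)$, first by $n$ and then by $r$. Since $h$ is
nondecreasing, the position of $(n,r)$ in the list is at most
$n(2h(n)+3)\leq 5nh(n)$. From this position we can compute $\psi(n,r)$, and
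the bound follows.
\end{proof}

\begin{corollary}\label{cor.gap}
$L$ is regular iff
\[ \log n+\log h(n)-\max_x C(\chi^x_{1:n})\rightarrow\infty
\quad\mbox{as } n\rightarrow\infty . \]
\end{corollary}

\begin{proof}
If $L$ is regular, use Theorem~\ref{th.main}(iv) and
$h(n)\rightarrow\infty$. If it is not, use Theorem~\ref{th.gap}(i).
\end{proof}

Up to an additive constant, the threshold is therefore $2\log n$ for one
letter, and $\log n+\log\log n$ for larger alphabets.

\begin{example}[Many lengths are needed]\rm
Let $\Sigma$ have at least two letters, and take $L$ as in the proof of
Theorem~\ref{th.gap}(ii). For $n=2^t$ with $t\geq 1$, the string
$\chi^x_{1:n}$ is described by $t$ and a number $r\leq 2t+3$. Its complexity
is $O(\log (t+1))$, uniformly in $x$. So this nonregular language satisfies
Theorem~\ref{th.main}(iv) at all powers of 2. The range of lengths in our
count cannot be replaced by one conveniently chosen length of this kind.
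\end{example}

\begin{example}[Failure of (A) and (B)]\rm
Choose an infinite recursive set of positions so sparse that the number
$s(n)$ of its elements up to $n$ is $o(\log\log n)$. Let $\omega$ have
arbitrary bits at these positions and zeros elsewhere. Describing the free
bits and then $n$, as in the proof of (\ref{eq.pair}), gives
\[ C(\omega_{1:n})\leq\log n+2s(n)+O(1), \]
uniformly in $\omega$. There are uncountably many such $\omega$, and they
have $2^{s(n)}$ prefixes of length $n$. So (A) and (B) both fail for a bound
that, by Corollary~\ref{cor.gap}, still forces regularity.
\end{example}

\section{Questions for Future Research}

(1) For which sets $S$ of lengths does Theorem~\ref{th.main}(iv), required
only for $n\in S$, still imply regularity?

(2) Is there a structural description of the nonregular languages that
satisfy the upper bound in Theorem~\ref{th.gap}(ii)?

\section*{Appendix: Proof of Claim~\protect\ref{cl.moore}}

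The argument is Moore's successive refinement of partitions \cite{Mo56}.

\begin{proof}
For $j\geq 0$, write $x\sim_j x'$ if $L_x$ and $L_{x'}$ contain the same
words of length at most $j$. Each $\sim_j$ has finitely many classes, and
$\sim_{j+1}$ refines $\sim_j$. Splitting off the first letter of a nonempty
word shows that
\[ x\sim_{j+1}x' \quad\mbox{iff}\quad
x\sim_0 x' \mbox{ and } xa\sim_j x'a \mbox{ for all } a\in\Sigma . \]
Suppose that $\sim_{j+1}$ and $\sim_j$ coincide. By the displayed
equivalence, so do $\sim_{j+2}$ and $\sim_{j+1}$, and by induction all later
relations equal $\sim_j$. Then $x\sim_j x'$ implies $L_x=L_{x'}$, so $L$ has
finitely many residuals and is regular.

For nonregular $L$, every refinement is therefore proper, and $\sim_j$ has at
least $j+1$ classes. Take $j=h(N)-1$. All words of length at most $j$ occur
among $y_1,\ldots,y_N$. Hence words $x$ from different classes of $\sim_j$
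have different prefixes $\chi^x_{1:N}$, and there are at least $h(N)$ such
prefixes.
\end{proof}

\end{document}
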